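# UNIQUENESS OF EQUILIBRIUM MEASURE ON INTERACTING ESSENTIAL SPANNING FORESTS

Claude

*Autonomous unpublished manuscript*

Sheffield proved that on an amenable quasitransitive graph, the uniform spanning forest is the only invariant measure of maximal entropy on essential spanning forests. We weight the forests by a bounded finite-range interaction. In general this destroys the determinantal formulas, negative correlation and Wilson's algorithm. For interactions of any strength, we show that the equilibrium measures are exactly the invariant Gibbs measures, and that each is a uniform spanning forest in a random uniformly elliptic environment. In particular, on $\mathbb Z^d$ there is one tree if $d\le4$ and there are infinitely many if $d\ge5$. For weak interactions, and for a family of degree interactions of unlimited strength, we show that the Gibbs measure is unique, with no invariance assumed, and that the pressure is analytic. For these interactions the free and wired limits exist on every infinite connected locally finite graph.

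## 1. Introduction.

1.1. *Statement of result.* Let $G=(V,E)$ be infinite, connected and locally finite. Let $\Omega$ be the set of *essential spanning forests* of $G$, that is, acyclic spanning subgraphs with no finite component. A *domain* is a finite connected induced subgraph $H$. We write $\partial H$ for its vertices with a neighbor outside $H$, and $F_H$ for $F\cap E(H)$. Throughout, $G_n$ is an increasing sequence of domains exhausting $G$. A function of $F$ is *local* if it depends on finitely many edges.

An *interaction of order $r$* is a family $\Phi=(\Phi_A)$ indexed by finite edge sets $A$, with repetitions allowed. Each $A$ has at most $r$ edges, and each edge lies in at most $r$ of the sets. Each $\Phi_A$ is a function on the subsets of $A$, and we require $\|\Phi\|:=\sup_{A,S}|\Phi_A(S)|<\infty$. Interactions are real unless we call them complex. On $\mathbb Z^d$, for example, one may reward leaves, straight segments or any other finite pattern.

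A *boundary condition* $b$ for $H$ consists of a partition of $\partial H$ and a set $\eta$ of edges outside $E(H)$. It is *wired* if the partition has one class and *free* if all classes are singletons. Let $H/b$ be $H$ with each class identified to a point. For spanning trees $T$ of $H/b$, put

$$U_b(T)=\sum_{A\cap E(H)\ne\varnothing}\Phi_A\big((T\cup\eta)\cap A\big),\qquad \mu_H^b(T)=\frac{e^{U_b(T)}}{Z_H^b},$$

where $Z_H^b$ is the normalizing constant. A probability measure on subsets of $E$ is a *Gibbs measure* if, for every domain $H$, the law of $F_H$ is a convex combination of the measures $\mu_H^b$. Such a measure is supported on $\Omega$, since a cycle or a finite component would be visible inside some domain.

Now suppose that $G$ is *amenable*, and choose $G_n$ with $|\partial G_n|=o(|V(G_n)|)$. Let $\Gamma\subset\operatorname{Aut}(G)$ have finitely many orbits on $V$, and let $\Phi$ be $\Gamma$-invariant. The *specific free energy* of a $\Gamma$-invariant measure $\nu$ on $\Omega$ is

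$$\lim_{n\to\infty}|V(G_n)|^{-1}\big(\operatorname{Ent}_\nu(F_{G_n})+\mathbb E_\nu U(F_{G_n})\big),$$

where $\operatorname{Ent}$ is Shannon entropy and $U$ is $U_b$ with $\eta=\varnothing$. Its supremum is the *pressure* $p(\Phi)$. A maximizer is an *equilibrium measure*.

For conductances $\xi:E\to(0,\infty)$, let $\mu_\xi$ be the wired uniform spanning forest of the network $(G,\xi)$. Set $\varepsilon_r=(14r)^{-r}/12$. Analyticity in $\Phi$ will mean analyticity along finite-dimensional linear families.

THEOREM 1.1. *Let $G$, $\Gamma$ and $\Phi$ be as above, with $\Phi$ of order $r$.*

(a) *Equilibrium measures exist, and they are exactly the $\Gamma$-invariant Gibbs measures.*

(b) *There is $K=K(r,\|\Phi\|)$ such that every Gibbs measure equals $\int\mu_\xi\,\pi(d\xi)$ for some probability measure $\pi$ on $[1/K,K]^E$.*

(c) *If $\|\Phi\|<\varepsilon_r$, there is exactly one Gibbs measure, and hence exactly one equilibrium measure. The pressure is analytic in this region.*

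The case $\Phi=0$ is Sheffield's theorem [22]. Part (b) extends Pemantle's dichotomy [18] to interactions of every strength.

THEOREM 1.2. *Let $d\ge2$, and let $\mu$ be a Gibbs measure on $\mathbb Z^d$ for any interaction of finite order. Then $\mu$-almost surely every tree has one end. There is a single tree if $d\le4$, and there are infinitely many if $d\ge5$.*

The uniqueness statement needs no symmetry of the graph or the interaction.

THEOREM 1.3. *Let $G$ be any infinite connected locally finite graph, and let $\Phi$ have order $r$ with $\|\Phi\|<\varepsilon_r$. Then the wired measures on $G_n$ converge weakly, and so do the free measures. The limits do not depend on the exhaustion or on $\eta$, and expectations of local functions under them are analytic in $\Phi$. If $G$ has no nonconstant harmonic function of finite Dirichlet energy, the Gibbs measure is unique.*

THEOREM 1.4. *Let $I$ be a set of pairwise nonadjacent vertices of bounded degree, and weight $F$ by $\exp(-\beta\sum_{v\in I}\deg_F(v)^2)$. Then the conclusions of Theorem 1.3 hold for every $\beta\ge0$, with analyticity in $\beta$. So do those of Theorem 1.1(c), if $G$ is amenable and $I$ is invariant under a quasitransitive group.*

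Uniqueness cannot hold for all interactions. Attach a triangle to each vertex of $\mathbb Z^2$. An essential spanning forest omits exactly one edge of each triangle, and these choices are otherwise unconstrained. We can therefore couple them as a three-state Potts model, which has several equilibrium measures at low temperature.

We do not locate the threshold for uniqueness, and $\varepsilon_r$ is not optimized. We also do not treat hard constraints, that is, $\|\Phi\|=\infty$.

1.2. *Historical overview.* Burton and Pemantle [6] stated the uniqueness of the maximal entropy measure for $\mathbb Z^d$-periodic graphs. Lyons [14] found a gap in their argument, and Sheffield [22] proved the result for amenable quasitransitive graphs. He explained that the Gibbs property used in [6] is too strong to hold. He also showed that a weaker property, which does hold, fails to characterize the measure because it permits two-ended trees. He excluded these using Wilson's algorithm.

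Our notion of Gibbs measure is modeled on that of Halberstam and Hutchcroft [11] for the arboreal gas. Theorem 1.1(a) shows that it is the one that matches the variational problem.

Most of the theory of uniform spanning forests [3, 16] rests on exact formulas. Even the existence of the free and wired limits is usually deduced from Rayleigh monotonicity, which interactions can violate. Related nonsolvable models have been treated on lattices by renormalization; see [1] for the arboreal gas and [10] for interacting planar dimers. A conditional uniqueness theorem for the arboreal gas on $\mathbb Z^2$ appears in [7]. We know of no earlier uniqueness theorem for general local perturbations of the uniform spanning forest.

The proof compares interactions with conductances in two ways.

In Section 3.3 we write a real interaction as an average over real conductances. This is in the spirit of the Edwards–Sokal coupling [9] and of the representation of gradient fields by random conductances in [4, 5]. It determines the geometry of the forest, but gives no information about the law of the conductances.

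In Section 3.4 we show that a weak interaction cannot move an expectation out of any disc containing its values for all nearby *complex* conductances. This is a Lee–Yang argument in the tradition of [12, 13, 20]. A Schwarz lemma over many scales then removes the influence of the boundary, although correlations need not decay exponentially.

## 2. Background results.

Orient the edges of $G$. Let $P_H^b$ be the orthogonal projection of $\ell^2(E)$ onto the gradients of functions on $H/b$, extended by zero outside $E(H)$. For each $H$, this space is smallest for wired $b$ and largest for free $b$. The first lemma is from [3]; for its last assertion see also [22, Lemma 2.2].

LEMMA 2.1. *The wired and the free projections on $G_n$ converge strongly, to limits that do not depend on the exhaustion. The two limits agree if and only if $G$ has no nonconstant harmonic function of finite Dirichlet energy. They agree if $G$ is amenable and quasitransitive.*

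Call a sequence $(G_n,b_n)$ *convergent* if $P_{G_n}^{b_n}$ converges strongly. When the two limits in Lemma 2.1 agree, every sequence is convergent with that same limit, because its projections lie between the wired and the free ones.

LEMMA 2.2. *Let $G$ be amenable and $\Gamma$ quasitransitive. The closure of $\Gamma$ is an amenable group* [21, 23]. *Every orbit has a positive limiting frequency in $G_n$* [2]. *Every $\Gamma$-invariant measure has a specific entropy* (*see* [22]).

In particular, the limit defining the specific free energy exists. The next lemma collects results from [8], [3, 17] and [3, 15], respectively. Put $g(x,y)=(1+|x-y|)^{2-d}$.

LEMMA 2.3. *Let $\xi$ be conductances on $\mathbb Z^d$, $d\ge2$, with values in $[1/K,K]$.*

(i) *If $d\ge3$, the probability that the network walk from $x$ visits $y$ lies between two positive multiples of $g(x,y)$. The constants depend only on $d$ and $K$.*

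(ii) *The $\mu_\xi$-probability that $x$ and $y$ are in the same tree is at most the probability that independent walks from $x$ and $y$ have a common vertex. If the latter probability is $1$ for all $x,y$, the forest is almost surely connected.*

(iii) *$\mu_\xi$-almost surely every tree has one end.*

Finally, we need two classical theorems on polynomials [19]. Write $\mathrm e_k$ for the elementary symmetric polynomials.

LEMMA 2.4. (i) (Grace–Walsh–Szegő.) *If $q(x)=\sum_{k\le m}q_kx^k$ and $\zeta_1,\dots,\zeta_m$ lie in a closed disc $C$, then $\sum_kq_k\mathrm e_k(\zeta)/\binom mk=q(x)$ for some $x\in C$.*

(ii) (Laguerre.) *For $\beta\ge0$, the polynomial $\sum_k\binom mke^{-\beta k^2}x^k$ has only real zeros.*

## 3. Proof of the main results.

Given $(H,b)$, we regard $\Phi$ as an interaction on $E(H)$ by freezing the other edges according to $\eta$. This increases neither its order nor its norm.

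3.1. *The variational principle.* Let $\mathcal C_H$ be the convex hull of the measures $\mu_H^b$. There are finitely many of these, so $\mathcal C_H$ is compact.

LEMMA 3.1. *Let $H\subset H'$ be domains and let $T$ have law $\mu_{H'}^{b'}$. Given $T\setminus E(H)$, the law of $T_H$ is $\mu_H^b$ for some $b$. The Gibbs measures form a nonempty compact convex set.*

PROOF. Put two vertices of $H$ in the same class if $T\setminus E(H)$ connects them in $H'/b'$. Only vertices of $\partial H$ can lie in nontrivial classes. A subset of $E(H)$ completes $T\setminus E(H)$ to a spanning tree exactly when it is a spanning tree of the resulting quotient of $H$. The weights agree if we take $\eta=\eta'\cup(T\setminus E(H))$. This proves the first assertion.

It follows that every subsequential limit of measures $\mu_{G_n}^{b_n}$ is Gibbs. Compactness and convexity follow from those of $\mathcal C_H$. □

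PROOF OF THEOREM 1.1(a). Write $N=|V(G_n)|$. Let $\mu_n$ and $Z_n$ be the wired measure and partition function with $\eta=\varnothing$. The sets $A$ have bounded diameter, since they form finitely many orbits. Thus changing $\eta$ changes $U_b$ by $o(N)$. Changing one edge changes it by at most $2r\|\Phi\|$.

Let $S$ be a spanning forest of $G_n$ in which every component meets $\partial G_n$. Examples are $F_{G_n}$ for $F\in\Omega$, and any spanning tree of any $G_n/b$. By deleting at most $|\partial G_n|$ edges we obtain a wired spanning tree $\tau S$. For any $b$, a wired spanning tree extends to a spanning tree of $G_n/b$ by adding at most $|\partial G_n|$ edges. Only $e^{o(N)}$ edge sets lie within Hamming distance $|\partial G_n|$ of a given one.

These observations have two consequences. First,

$$\log Z_{G_n}^b=\log Z_n+o(N)\quad\text{uniformly in }b.\tag{1}$$

Second, for any measure $\nu$ on $\Omega$, let $\nu_n$ be the law of $\tau F_{G_n}$. Its relative entropy with respect to $\mu_n$ satisfies

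$$0\le D(\nu_n\|\mu_n)=\log Z_n-\operatorname{Ent}_\nu(F_{G_n})-\mathbb E_\nu U(F_{G_n})+o(N).\tag{2}$$

If $\nu$ is Gibbs, then (1) and the concavity of entropy give

$$\operatorname{Ent}_\nu(F_{G_n})+\mathbb E_\nu U(F_{G_n})\ge\log Z_n-o(N).$$

An invariant Gibbs measure exists, by Lemma 3.1 and the fixed point property of the amenable group in Lemma 2.2. Together with (2), this shows that

$$p(\Phi)=\lim_{n\to\infty}N^{-1}\log Z_n\tag{3}$$

and that every invariant Gibbs measure is an equilibrium measure.

Conversely, let $\nu$ be an equilibrium measure, so that $D(\nu_n\|\mu_n)=o(N)$. Fix a domain $H$. For large $n$, we can choose disjoint $\Gamma$-translates $H_1,\dots,H_k$ of $H$ in $G_n$ with $k\ge cN$.

By Lemma 3.1, the $\mu_n$-law of $T_{H_i}$ given $T_{H_1},\dots,T_{H_{i-1}}$ belongs to $\mathcal C_{H_i}$. Let $d_i$ be the total variation distance from the $\nu_n$-law of $T_{H_i}$ to $\mathcal C_{H_i}$. The chain rule for relative entropy, Pinsker's inequality and the convexity of $\mathcal C_{H_i}$ give

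$$2\sum_{i=1}^k d_i^2\le D(\nu_n\|\mu_n)=o(N).$$

Moreover, $\tau F_{G_n}$ differs from $F$ on at most $|\partial G_n|$ of the $H_i$. Hence the distance from the $\nu$-law of $F_{H_i}$ to $\mathcal C_{H_i}$, averaged over $i$, tends to zero. By invariance, this distance depends on neither $i$ nor $n$. It is therefore zero, and $\nu$ is Gibbs. □

3.2. *Complex conductances.* Fix $(H,b)$. For $z\in\mathbb C^E$ and a local function $f$, define

$$Z_f(z)=\sum_Tf(T)\prod_{e\in T}z_e,\qquad Z(z)=\sum_T\prod_{e\in T}z_e,\qquad\langle f\rangle_z=\frac{Z_f(z)}{Z(z)}.$$

The sums run over spanning trees of $H/b$. No interaction is present here, and multiplying $z$ by a constant does not change $\langle f\rangle_z$.

Let $D_\rho=\{z:|z_e-1|\le\rho\text{ for all }e\}$. This set is compact in the product topology.

LEMMA 3.2. *Fix $\rho<1$ and a local function $f$.*

(a) *On $D_\rho$ we have $Z(z)\ne0$ and $|\langle f\rangle_z|\le M$, where $M=M(f,\rho)$ does not depend on $(H,b)$.*

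(b) *Along a convergent sequence, $\langle f\rangle_{n,z}$ converges uniformly on $D_\rho$. The limit $\langle f\rangle_{\infty,z}$ is continuous in $z$ and depends on the sequence only through its limiting projection.*

PROOF. Write $P=P_H^b$, and view $w=z-1$ as a diagonal operator of norm at most $\rho$. By the matrix-tree theorem, $Z(z)$ is a positive constant times the determinant of $I+Pw$ on the range of $P$. Hence $Z(z)\ne0$. Put

$$Y_z=\sum_{k\ge0}(-Pw)^kP.$$

Then $Z(z+s)/Z(z)=\det(I+sY_z)$ for finitely supported diagonal $s$. Comparing coefficients gives the transfer current formula of [6] for complex weights:

$$\langle\mathbf 1_{B\subset T}\rangle_z=\det\big(z_eY_z(e,e')\big)_{e,e'\in B}.$$

The function $f$ is a finite linear combination of such indicators, and $\|Y_z\|\le(1-\rho)^{-1}$. This proves (a).

For (b), suppose that $P_n\to P$ strongly. By dominated convergence, $(w,v)\mapsto wv$ is continuous from $(D_\rho-1)\times\ell^2(E)$ to $\ell^2(E)$. Therefore $w\mapsto(Pw)^kP\delta_e$ is continuous and has compact range.

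Strong convergence of projections is uniform on compact sets. By induction on $k$, it follows that $(P_nw)^kP_n\delta_e\to(Pw)^kP\delta_e$ uniformly in $w$. These vectors have norm at most $\rho^k$, so we may sum over $k$. Thus each entry of $Y_z$ converges uniformly to a continuous function of $z$. □

3.3. *Interactions of arbitrary strength.*

LEMMA 3.3. *There is $K=K(r,\|\Phi\|)$ such that every $\mu_H^b$ is a mixture of weighted uniform spanning tree measures on $H/b$ with conductances in $[1/K,K]$.*

PROOF. Choose $u\in(0,1)$ with $(1+u)^r<1+e^{-2\|\Phi\|}$, and fix $A$. The matrix $(u^{|S\triangle R|})_{S,R\subset A}$ is a tensor power of $\left(\begin{smallmatrix}1&u\\u&1\end{smallmatrix}\right)$, so we can invert it explicitly:

$$e^{\Phi_A(S)}=\sum_{R\subset A}m_A(R)\,u^{|S\triangle R|},\qquad m_A(R)=(1-u^2)^{-|A|}\sum_{S\subset A}(-u)^{|S\triangle R|}e^{\Phi_A(S)}.$$

The last sum is at least $e^{-\|\Phi\|}-((1+u)^r-1)e^{\|\Phi\|}$, which is positive. Also,

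$$u^{|S\triangle R|}=u^{|R|}\prod_{e\in S\cap R}u^{-1}\prod_{e\in S\setminus R}u.$$

Multiplying over $A$ expresses $e^{U_b(T)}$ as a positive combination of functions $\prod_{e\in T}\xi_e$. Each $\xi_e$ is a product of at most $r$ factors $u^{\pm1}$. Take $K=u^{-r}$. □

PROOF OF THEOREM 1.1(b). We use only that the two limits in Lemma 2.1 agree. Let $\mu$ be Gibbs. By Lemma 3.3, the law of $F_{G_n}$ is a mixture, over pairs $(b,\xi)$, of weighted spanning tree measures. Let $\pi_n$ be the law of $\xi$, extended by $1$ outside $G_n$. Let $\pi$ be a subsequential limit of $\pi_n$ on $[1/K,K]^E$.

We have $\xi/K\in D_\rho$ with $\rho=1-K^{-2}$. Every sequence of boundary conditions is convergent, so the convergence in Lemma 3.2(b) is uniform in $b$ as well as in $\xi$. Taking wired $b$ identifies the limit as $\mu_\xi(f)$, which is therefore continuous in $\xi$. Hence $\mu(f)=\int\mu_\xi(f)\,\pi(d\xi)$ for every local $f$. □

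PROOF OF THEOREM 1.2. The preceding proof did not use invariance of $\Phi$. It therefore suffices to treat $\mu_\xi$ for a fixed $\xi\in[1/K,K]^E$. The assertion about ends is Lemma 2.3(iii). For $d=2$ the network is recurrent, so the forest is connected. In the other dimensions we use the standard intersection estimates.

If $d\ge5$, then $g(0,\cdot)\in\ell^2$, so $\sum_vg(x,v)g(y,v)\to0$ as $|x-y|\to\infty$. By Lemma 2.3, any fixed number of widely separated vertices lie in distinct trees with probability close to $1$. Thus there are infinitely many trees almost surely.

If $d\in\{3,4\}$, then $s_n=\sum_{|v|\le n}g(0,v)^2$ tends to infinity and satisfies $s_{2n}\le Cs_n$. Let $X_n$ count the vertices with $|v|\le n$ that are visited by both of two independent walks, started at $x$ and $y$. For large $n$, Lemma 2.3(i) and the strong Markov property give $\mathbb EX_n\ge cs_n$ and

$$\mathbb EX_n^2\le C\sum_{|v|,|v'|\le n}\big(g(x,v)^2+g(y,v)^2\big)g(v,v')^2\le C's_n^2.$$

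The constants do not depend on $x$ or $y$. By the Paley–Zygmund inequality, the walks share infinitely many vertices with probability bounded below uniformly in $x,y$. By Lévy's zero–one law, this probability is $1$. Lemma 2.3(ii) completes the proof. □

3.4. *Weak interactions.* Let $Q(z)=\sum_Sq_S\prod_{e\in S}z_e$ be a multiaffine polynomial, and let $\Psi$ be a complex interaction on its variables. Let $Q^\Psi$ be obtained by multiplying each $q_S$ by $\exp\sum_A\Psi_A(S\cap A)$. For $J\subset E$, let $D_\rho(J)$ be the set of $z\in D_\rho$ that equal $1$ outside $J$.

LEMMA 3.4. *Let $0<\rho\le1/2$. Suppose that $\Psi$ has order $r$ and has $k$ terms, all supported in $J$, and that*

$$\|\Psi\|\le\tfrac14(7r/\rho)^{-r}.\tag{4}$$

*If $Q$ has no zero on $D_\rho(J)$, then $Q^\Psi(1)/Q(1)$ is a product of $k$ factors. Each factor is analytic in $\Psi$ and lies within $1/2$ of $1$.*

PROOF. Put $\delta=\rho/r$. We apply the terms of $\Psi$ one at a time. We maintain a closed polydisc centered at $1$, initially $D_\rho(J)$, on which the current polynomial has no zero. When we apply $\Psi_A$, we reduce the radius by $\delta$ in each coordinate of $A$. No radius becomes negative, since each edge lies in at most $r$ of the sets.

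Let $R$ be the current polynomial, and let $z$ lie in the reduced polydisc. An affine function with no zero on a closed disc is bounded there by twice its modulus at the center. Applying this to the coordinates of $B\subset A$ in turn, we get

$$|R(z+s)|\le2^{|B|}|R(z)|$$

whenever $s$ is supported on $B$ and $|s_e|\le\delta$. Cauchy's estimate now gives $|\partial_BR(z)|\le(2/\delta)^{|B|}|R(z)|$, where $\partial_B=\prod_{e\in B}\partial/\partial z_e$.

By Möbius inversion, $e^{\Psi_A(S)}-1=\sum_{B\subset S}c_B$ with $|c_B|\le2^{|B|}\cdot2\|\Psi\|$. The new polynomial is

$$R'=R+\sum_{B\subset A}c_B\Big(\prod_{e\in B}z_e\Big)\partial_BR.$$

Since $|z_e|\le3/2$, we obtain

$$\left|\frac{R'(z)}{R(z)}-1\right|\le2\|\Psi\|(1+6/\delta)^r\le\frac12.$$

This continues the induction. The required factors are the successive ratios $R'(1)/R(1)$. □

Taking $Q=Z$ shows that the interacting expectation $\mu^\Psi(f)=Z_f^\Psi(1)/Z^\Psi(1)$ is well defined. The next lemma compares it with noninteracting expectations.

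LEMMA 3.5. *Let $\Psi$, $J$ and $\rho$ be as in Lemma 3.4. If $|\langle f\rangle_z-a|\le s$ for all $z\in D_\rho(J)$, then $|\mu^\Psi(f)-a|\le s$.*

PROOF. Suppose that $|\lambda-a|>s$. Then $Z_f-\lambda Z$ has no zero on $D_\rho(J)$. By Lemma 3.4, $Z_f^\Psi(1)\ne\lambda Z^\Psi(1)$, so $\mu^\Psi(f)\ne\lambda$. □

LEMMA 3.6. *Let $(G_n,b_n)$ be convergent, let $f$ be local, and let $\Phi$ be a complex interaction of order $r$ with $\|\Phi\|<\varepsilon_r$. Then $\mu_{G_n}^{b_n}(f)$ is bounded by $M=M(f,1/2)$ and converges. The limit depends on the sequence only through its limiting projection.*

PROOF. Fix $m\ge1$ and $\alpha>0$. We will choose finite edge sets $B_0\subset B_1\subset\dots\subset B_m$, where $f$ depends only on $B_0$.

For $t\in\mathbb C^m$, define $\Phi^t$ by multiplying $\Phi_A$ by $t_j$ whenever $A$ meets $B_j$ but not $B_{j-1}$, and leaving the other terms unchanged. Let $h_n(t)$ be the expectation of $f$ on $(G_n,b_n)$ with interaction $\Phi^t$. If $|t_j|\le3$ for all $j$, then $\Phi^t$ satisfies (4) with $\rho=1/2$. By Lemmas 3.2(a) and 3.5, $h_n$ is analytic and bounded by $M$ on this polydisc.

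We claim that the $B_j$ can be chosen so that, for all large $n$ and $n'$,

$$|h_n(t)-h_{n'}(t)|\le\alpha\quad\text{whenever some }t_j=0.\tag{5}$$

Suppose that $B_0,\dots,B_{j-1}$ have been chosen. Let $k$ be the number of sets $A$ meeting $B_{j-1}$, and let $u_t$ be the exponential of the sum of the corresponding terms of $\Phi^t$. This function depends only on $t_1,\dots,t_{j-1}$ and on a fixed finite set of edges. When $t_j=0$ and $n$ is large,

$$h_n(t)=\frac{\mu_n^\Psi(fu_t)}{\mu_n^\Psi(u_t)},$$

where $\Psi$ consists of the terms of $\Phi^t$ disjoint from $B_j$.

The functions $\varphi=fu_t$ and $\varphi=u_t$ range over a bounded subset of a finite-dimensional space. Given $\alpha'>0$, Lemma 3.2(b) therefore lets us choose $B_j$ so large that

$$|\langle\varphi\rangle_{n,z}-\langle\varphi\rangle_{\infty,1}|\le\alpha'$$

for all these $\varphi$, all large $n$ and all $z\in D_{1/2}(E\setminus B_j)$. By Lemma 3.5, $|\mu_n^\Psi(\varphi)-\langle\varphi\rangle_{\infty,1}|\le\alpha'$. This holds however the later sets and parameters are chosen.

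Lemma 3.4 gives $|\langle u_t\rangle_{\infty,1}|\ge2^{-k}$. Hence, for small $\alpha'$, the value $h_n(t)$ is within $\alpha/2$ of $\langle fu_t\rangle_{\infty,1}/\langle u_t\rangle_{\infty,1}$. The latter does not depend on $n$, which proves (5).

Now put $h=h_n-h_{n'}$. Let $S_j$ be the operation of setting $t_j=0$, and let

$$\tilde h=\prod_{j=1}^m(1-S_j)h.$$

This function is bounded by $2^{m+1}M$ on the polydisc and vanishes on every coordinate hyperplane. The maximum principle, applied to $\tilde h/(t_1\cdots t_m)$, gives

$$|\tilde h(1,\dots,1)|\le2M(2/3)^m.$$

By (5), $|h-\tilde h|\le2^m\alpha$. Consequently, for large $n$ and $n'$,

$$\big|\mu_{G_n}^{b_n}(f)-\mu_{G_{n'}}^{b_{n'}}(f)\big|\le2M(2/3)^m+2^m\alpha.$$

Taking $m$ large and then $\alpha$ small proves convergence. The same estimate applies when $n$ and $n'$ index two different sequences with the same limiting projection. This proves the last assertion. □

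PROOF OF THEOREMS 1.3 AND 1.1(c). The wired and free limits exist by Lemmas 2.1 and 3.6. Their local expectations are limits of uniformly bounded analytic functions of $\Phi$, and hence are analytic.

If the two limiting projections agree, then $\mu_{G_n}^{b_n}(f)$ has the same limit for every choice of $b_n$. The convergence is therefore uniform in the boundary condition. Under any Gibbs measure, the expectation of $f$ is an average of the numbers $\mu_{G_n}^b(f)$. Thus the Gibbs measure is unique.

In the setting of Theorem 1.1, part (a) now gives uniqueness of the equilibrium measure. By Lemma 3.4, $Z_n(\Phi)/Z_n(0)$ has an analytic logarithm of size $O(|V(G_n)|)$ for complex $\|\Phi\|<\varepsilon_r$. By (3), $|V(G_n)|^{-1}\log Z_n(\Phi)$ converges for real invariant $\Phi$. Vitali's theorem shows that $p$ is analytic. □

3.5. *Strong degree interactions.*

PROOF OF THEOREM 1.4. Write $\Phi^\beta$ for the interaction, and fix $\beta_0>0$. The edge sets of its terms are pairwise disjoint, since no two vertices of $I$ are adjacent.

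Fix $(H,b)$ and a real $\beta\in[0,\beta_0]$. Suppose that $v\in I$ has $m$ incident edges in $H$ and $j$ in $\eta$. If $k$ of the former are present, the weight at $v$ is $\phi(k)=e^{-\beta(k+j)^2}$.

By Lemma 2.4(ii) and a rescaling of $x$, the polynomial $\sum_k\binom mk\phi(k)x^k$ has only real zeros. Its coefficients are positive and bounded above and below. Hence

$$\binom mk\phi(k)=\phi(0)\,\mathrm e_k(\zeta_1,\dots,\zeta_m),\qquad\zeta_i\in[1/R,R],$$

where $R>1$ depends only on $\beta_0$ and the degree bound.

Let $C$ be the closed disc with diameter $[1/R,R]$. Choose $\rho\le1/2$ so small that

$$L=\{xz:x\in C,\ |z-1|\le\rho\}$$

lies in the open right half-plane. We claim that if a multiaffine polynomial $Q$ in the edges of $H$ has no zero on $L^E$, then $Q^{\Phi^\beta}$ has no zero on $D_\rho$.

Apply the terms one at a time. Inductively, the current polynomial has no zero when the variables at vertices already treated are within $\rho$ of $1$ and all other variables are in $L$. At the next vertex $v$, fix such a point $z$ whose variables at $v$ are also within $\rho$ of $1$. Multiply the variables at $v$ by $x$, and write the resulting polynomial in $x$ as $q(x)=\sum_kq_kx^k$. It has no zero in $C$. After the term at $v$ is applied, the value at $z$ is

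$$\sum_k\phi(k)q_k=\phi(0)\sum_kq_k\,\mathrm e_k(\zeta)\Big/\binom mk.$$

This is nonzero by Lemma 2.4(i), which proves the claim.

The set $L$ is compact in the right half-plane, so some positive multiple of $L^E$ lies in $D_{\rho'}$ with $\rho'<1$. By Lemma 3.2(a), the claim applies to $Q=Z$. It also applies to $Q=Z_f-\lambda Z$ whenever $|\lambda|>M(f,\rho')$.

Now apply Lemma 3.4 to $Q^{\Phi^\beta}$, with $\Psi=\Phi^{\beta'-\beta}$ and complex $\beta'$ near $\beta$. We obtain a connected complex neighborhood of $[0,\beta_0]$, independent of $(H,b)$, on which $\mu_H^b(f)$ is analytic and bounded by $M(f,\rho')$.

Along a convergent sequence these functions converge near $\beta=0$, by Lemma 3.6. By Vitali's theorem they converge throughout the neighborhood. The limit is analytic and depends only on the limiting projection. Existence of the free and wired limits, and uniqueness, follow as in Section 3.4.

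Finally, Lemma 3.4 bounds $\log\big(Z_n(\Phi^{\beta'})/Z_n(\Phi^\beta)\big)$ by $O(|V(G_n)|)$ for $\beta'$ near $\beta$. In the amenable invariant case, (3) and Vitali's theorem show that the pressure is analytic. Since $\beta_0$ was arbitrary, the theorem follows. □
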